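\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bmu}{\bar\mu}

\begin{document}

\title{Derivatives of knots and the seven-fold cyclic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Doubly slice, doubly solvable filtration, triple cup products, derivatives of knots}

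\begin{abstract}
Park and Powell proved that an algebraically doubly slice knot can fail to be $(0.5,1)$-solvable, and that a ribbon one can fail to be doubly $(1)$-solvable. We give a short proof, using the ordinary mod $2$ cohomology ring of a single finite cover. The same argument recovers their knot with no $(0)$-solvable derivative. Separately, we reprove their description of the triple linking numbers of derivatives on a genus three Seifert surface, and remove its hypotheses on the Seifert matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a genus $g$ Seifert surface for a knot $K\subset S^3$. A \emph{metaboliser} is a rank $g$ summand of $H_1(\Sigma;\Z)$ on which the Seifert form is zero. A \emph{derivative} of $K$ is a link of $g$ disjoint curves on $\Sigma$ whose classes form a basis of a metaboliser. Its linking numbers vanish, so its Milnor triple linking numbers $\bmu(ijl)$ are integers. Park and Powell~\cite{PP18} showed that these integers can prevent $K$ from being doubly slice or homotopy ribbon. This article gives a simpler proof of their main theorem, Theorem~\ref{thm:A} below, and of its companions, Theorems~\ref{thm:B} and~\ref{thm:C}. No result of \cite{PP18} is used.

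\subsection{Doubly slice knots}

A knot is \emph{doubly slice} if it is a cross section of an unknotted $2$-sphere in $S^4$, and \emph{algebraically doubly slice} if some Seifert form has two complementary metabolisers. Gilmer and Livingston~\cite{GL83} showed that the two notions differ. Taehee Kim~\cite{Kim06} introduced $(n,m)$-solvability, recalled in Section~\ref{sec:solvable}, as a sequence of approximations to double sliceness. He proved that a doubly $(1)$-solvable knot has a hyperbolic Blanchfield form, and left the converse open. Park and Powell disproved it.

\begin{theoremalpha}[Park--Powell]\label{thm:A}
There are algebraically doubly slice knots $K_1$ and $K_2$ such that
\begin{enumerate}[(a)]
\item $K_1$ is ribbon and is not doubly $(1)$-solvable;
\item $K_2$ is not $(0.5,1)$-solvable.
\end{enumerate}
Consequently $K_1$ and $K_2$ are not doubly slice.
\end{theoremalpha}

The only earlier proof that we know is the original one. It attaches to each lagrangian $P$ of the rational Blanchfield form a class $\psi(K,P)$ in the third homology of an infinite metabelian group. It relies on the theorems that a $(1)$-solution determines a lagrangian~\cite{COT03} and that every lagrangian comes from a metaboliser~\cite{CHL10}. The class $\psi$ is then detected by a Wang sequence and a divisibility calculation, for each of eight metabolisers. The proof below needs none of these steps.

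\subsection{A mod $2$ obstruction}

Over $\F=\Z/2$ there is a factorisation into irreducibles
\[t^7-1=(t-1)f_+f_-,\qquad f_+=t^3+t+1,\qquad f_-=t^3+t^2+1.\]
Call $K$ \emph{admissible} if its Alexander polynomial satisfies $\Delta_K\doteq f_+f_-$ mod $2$, where $\doteq$ is equality up to a unit. Let $\wt M_K$ be the seven-fold cyclic cover of the zero surgery on $K$. For admissible $K$, we will see that $H^1(\wt M_K;\F)$ has dimension seven and contains two distinguished three-dimensional subspaces $V_+$ and $V_-$, one for each cubic factor. Call a subspace \emph{null} if the cup product of any three of its elements is zero.

\begin{theorem}\label{thm:obstruction}
Let $K$ be admissible.
\begin{enumerate}[(i)]
\item If $K$ is $(0.5,1)$-solvable or homotopy ribbon $(1)$-solvable, then at least one of $V_+$ and $V_-$ is null.
\item If $K$ is doubly $(1)$-solvable, then both are null.
\end{enumerate}
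\end{theorem}

This is an Euler characteristic count. Next, every derivative $J$ selects one of the two subspaces. In genus three, each sheet of the cover contributes $\bmu_J(123)$ to the product of a basis of that subspace, and the number of sheets is odd. So one Borromean derivative gives Theorem~\ref{thm:A}(a), and two complementary Borromean derivatives give Theorem~\ref{thm:A}(b).

The strategy of testing the fundamental class against Borromean derivatives belongs to Park and Powell, who attribute earlier forms of their obstruction to Cochran, Harvey, Orr and Teichner. Our cup product is a finite analogue of $\psi$, designed for admissible knots only, whereas $\psi$ applies to all algebraically slice knots. The cobordism in Section~\ref{sec:relationship} comes from \cite[Section~8]{CHL10}, and the Mayer--Vietoris step in Section~\ref{sec:obstruction} follows \cite[Proposition~2.10]{Kim06}; we prove what we need of both. Decomposing the mod $p$ homology of a cyclic cover into simple modules, in order to limit the subspaces to be checked, is familiar from work on twisted Alexander polynomials~\cite{HKL10,Bre26}. Triple products in cyclic covers of knots were studied by Moussard~\cite{Mou14} and Nosaka~\cite{Nos18}, and related trilinear forms obstruct embeddings of $3$-manifolds in $S^4$~\cite{FK25,Niu26}. Our contribution is the choice of polynomial, cover and coefficients that makes the whole argument elementary.

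\subsection{The possible triple linking numbers of derivatives}

Fix a genus three Seifert surface $\Sigma$ for $K$ and a metaboliser $H$. For a derivative $L\subset\Sigma$ spanning $H$, put $\mathfrak o(L)=[L_1]\wedge[L_2]\wedge[L_3]\in\bigwedge^3H$. Let $S_{K,H}$ be the set of differences $\bmu_L(123)-\bmu_{L'}(123)$, taken over all such $L$ and $L'$ with $\mathfrak o(L)=\mathfrak o(L')$.

\begin{theoremalpha}\label{thm:B}
Write the Seifert matrix of $\Sigma$ as $\left(\begin{smallmatrix}A&X\\X^T-I&0\end{smallmatrix}\right)$, in a basis whose last three elements span $H$. Then $S_{K,H}=n\Z$, where $n=\det X-\det(X-I)$.
\end{theoremalpha}

Park~\cite[Theorem~4.3]{Par16} proved that $S_{K,H}\supseteq n\Z$ and asked whether equality holds. Park and Powell~\cite[Theorem~B]{PP18} obtained equality when $X=\diag(p_1,p_2,p_3)$ and each $p_i(p_i-1)$ is nonzero and prime to $n$. In Section~\ref{sec:possible} we derive both inclusions, for every $X$, from one cut and paste formula. That section is not needed for the other results.

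Finally, the knot $K_2$ also yields the third theorem of \cite{PP18}, which concerns all Seifert surfaces at once.

\begin{theoremalpha}[Park--Powell]\label{thm:C}
Some algebraically slice knot is not homotopy ribbon $(1)$-solvable, and has the property that each of its derivatives, on each of its Seifert surfaces, has a nonzero triple linking number. None of its derivatives is $(0)$-solvable.
\end{theoremalpha}

\section{Background and notation}

\subsection{Triple products}

Links are ordered and oriented, and $M_L$ is the zero surgery on $L$. For a closed oriented $3$-manifold $N$, write
\[\tau_N(x,y,z)=\langle x\cup y\cup z,[N]\rangle\]
for classes in $H^1(N;\Z)$ or in $H^1(N;\F)$. This form is alternating over $\Z$, additive under connected sum, and zero for $S^1\times S^2$. It vanishes on classes that extend over a compact oriented $4$-manifold with boundary $N$.

Let $J$ be a $g$-component link with zero linking numbers. Identify $H^1(M_J;\Z)$ with $\Z^g$ by the basis $e_1,\dots,e_g$ dual to the meridians. The number $\bmu_J(ijl)$ is the signed count of triple points of Seifert surfaces for $J_i$, $J_j$ and $J_l$, each missing the other components of $J$~\cite{Coc90,MM03}. When capped off, these surfaces are Poincar\'e dual to $e_i,e_j,e_l$. Thus, with a suitable overall sign convention,
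\begin{equation}\label{eq:milnor}
\tau_{M_J}(u,v,w)=\sum_{i<j<l}\bmu_J(ijl)\,\det(u,v,w)_{ijl},
\end{equation}
where $\det(u,v,w)_{ijl}$ is the minor on rows $i,j,l$. Every class in $H^1(M_J;\F)=\F^g$ lifts to $\Z^g$, so \eqref{eq:milnor} also holds over $\F$.

\subsection{Seifert surfaces and derivatives}

Given a Seifert surface $\Sigma$, choose a regular neighbourhood $U\subset S^3$ with $\Sigma$ in its interior, and put $Y=S^3\sm\operatorname{int}U$. Surgeries on $K$ and on curves in $\Sigma$ are performed inside $U$. By Alexander duality, $c\mapsto\lk(-,c)$ is an isomorphism $H_1(\Sigma)\to H^1(Y)$, over $\Z$ or $\F$. Write $a^\pm$ for the push-offs into $Y$ of a cycle $a$ on $\Sigma$. The Seifert form is $S(a,b)=\lk(a,b^+)=\lk(a^-,b)$.

Let $J$ be a derivative. Take the basis of $H_1(\Sigma;\Z)$ consisting of classes $\delta_1,\dots,\delta_g$ dual to the $[J_i]$ under the intersection form $S-S^T$, followed by the $[J_i]$. Then
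\begin{equation}\label{eq:seifert}
S=\begin{pmatrix}A&X\\X^T-I&0\end{pmatrix},\qquad X_{ij}=\lk(\delta_i^-,J_j),\qquad (X-I)_{ij}=\lk(\delta_i^+,J_j).
\end{equation}
Since $\Delta_K\doteq\det(tS-S^T)$, it follows that
\begin{equation}\label{eq:factor}
\Delta_K(t)\doteq d(t)\,d(t^{-1}),\qquad\text{where } d(t)=\det\bigl(tX-(X-I)\bigr).
\end{equation}

\subsection{The doubly solvable filtration}\label{sec:solvable}

For any $n\in\frac12\mathbb N_0$, an $(n)$-solution for a knot or link $L$ is a compact connected oriented $4$-manifold $W$ with $\partial W=M_L$, such that $H_1(M_L;\Z)\to H_1(W;\Z)$ is an isomorphism and a further condition on $H_2(W;\Z)$ holds~\cite{COT03}. We need that condition only for $n=1$. It asks for a basis of $H_2(W;\Z)$ consisting of $k$ disjoint pairs of closed, connected, oriented, embedded surfaces, for some $k\geq0$. The two surfaces in a pair meet transversely in one point. Each surface has trivial normal bundle, and its fundamental group maps into the commutator subgroup of $\pi_1(W)$.

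A link is \emph{$(n)$-solvable} if it has an $(n)$-solution. A knot $K$ is \emph{$(n,m)$-solvable} if it has an $(n)$-solution and an $(m)$-solution whose union along $M_K$ has fundamental group $\Z$, and \emph{doubly $(n)$-solvable} means $(n,n)$-solvable. The two disc exteriors of a doubly slice knot show that it is $(n,m)$-solvable for all $n$ and $m$~\cite{Kim06}. Lastly, $K$ is \emph{homotopy ribbon $(1)$-solvable} if $\pi_1(M_K)\to\pi_1(W)$ is onto for some $(1)$-solution $W$.

\section{An obstruction from the seven-fold cover}\label{sec:obstruction}

In this section and the next, $K$ is admissible, and coefficients are in $\F$ unless indicated. A tilde denotes the seven-fold cyclic cover of a space with first integral homology $\Z$.

\subsection{The two subspaces}

The preimage in $\wt M_K$ of a meridian of $K$ is a circle $\wt m$. Define
\[V=\{x\in H^1(\wt M_K)\mid x(\wt m)=0\}.\]
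Let $\Sigma$ be any Seifert surface for $K$, say of genus $g$, and cap it off in $M_K$. The seven lifts of this closed surface cut $\wt M_K$ into seven pieces. Each piece is a copy $Y_k$ of $Y$, for $k\in\Z/7$, with a $2$-handle attached along a null-homologous curve. Number them so that $a^+\subset Y_k$ is parallel to $a^-\subset Y_{k+1}$, and let $t$ be the deck transformation taking $Y_k$ to $Y_{k+1}$.

A class $x\in H^1(\wt M_K)$ restricts on $Y_k$ to $\lk(-,c_k)$ for a unique $c_k\in H_1(\Sigma)$. By the Mayer--Vietoris sequence, the sequences $(c_k)$ that occur are those with $\lk(a^-,c_{k+1})=\lk(a^+,c_k)$ for all $a$ and $k$. Moreover, the only nonzero class with all $c_k=0$ is the dual of one lift of the capped surface, and it is nonzero on $\wt m$. Hence $V$ has codimension one, and
\begin{equation}\label{eq:V}
V=\{(c_k)_{k\in\Z/7}\mid Sc_{k+1}=S^Tc_k\}=\ker\bigl(tS-S^T\colon R^{2g}\to R^{2g}\bigr).
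\end{equation}
Here $R\cong\F[t]/(t^7-1)$ is the space of functions $\Z/7\to\F$, on which $t$ acts by the shift.

\begin{lemma}\label{lem:smith}
Let $P$ be an $r\times r$ matrix over $\F[t^{\pm1}]$ with $\det P\doteq f$, where $f$ divides $t^7-1$. Then the kernel of $P$ on $R^r$ is isomorphic to $\F[t]/(f)$.
\end{lemma}

\begin{proof}
As $f$ is square-free, $P$ has Smith normal form $\diag(1,\dots,1,f)$. The kernel of $f$ on $R$ is generated by $(t^7-1)/f$, whose annihilator is $(f)$.
\end{proof}

Therefore $V\cong\F[t]/(f_+f_-)$ and $\dim H^1(\wt M_K)=7$. The module $V$ has exactly two nonzero proper submodules,
\[V_+\cong\F[t]/(f_+)\qquad\text{and}\qquad V_-\cong\F[t]/(f_-),\]
each of dimension three. This pair of subspaces does not depend on $\Sigma$.

\subsection{Proof of the obstruction theorem}

\begin{proposition}\label{prop:count}
Let $W$ be a $(1)$-solution for $K$ such that the restriction map $H^1(\wt W)\to H^1(\wt M_K)$ is injective. Then its image is null and contains $V_+$ or $V_-$.
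\end{proposition}

\begin{proof}
The image is null because $\wt M_K=\partial\wt W$. Let $b_i=\dim H^i(\wt W)$, and let $2k$ be the rank of $H_2(W;\Z)$. Since $H_3(W;\Z)\cong H^1(W,M_K;\Z)=0$, we have $\chi(W)=2k$, and so $\chi(\wt W)=14k$. Injectivity gives $H_3(\wt W)\cong H^1(\wt W,\wt M_K)=0$. Hence
\[b_2=14k+b_1-1.\]
Consider the exact sequence
\[0\to H^1(\wt W)\to H^1(\wt M_K)\to H^2(\wt W,\wt M_K)\xrightarrow{\ q\ }H^2(\wt W).\]
By duality, $q$ is the intersection form of $\wt W$, on a space of dimension $b_2$. The surfaces in the definition of a $(1)$-solution lift to $7k$ disjoint pairs in $\wt W$, each with intersection matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $q$ has rank at least $14k$, and
\[7-b_1=\dim\ker q\leq b_2-14k=b_1-1.\]
Thus $b_1\geq4$. The image therefore meets the hyperplane $V$ in a nonzero submodule, which must contain $V_+$ or $V_-$.
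\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
If $\pi_1(M_K)\to\pi_1(W)$ is onto, then so is $\pi_1(\wt M_K)\to\pi_1(\wt W)$, and Proposition~\ref{prop:count} applies. This settles the homotopy ribbon case.

Now let $W$ and $W'$ be solutions whose union $E$ has fundamental group $\Z$. A meridian generates $H_1(E;\Z)$, so $\wt E=\wt W\cup\wt W'$ and $\wt m$ generates $\pi_1(\wt E)\cong\Z$. Hence $H^1(\wt E)$ injects into $H^1(\wt M_K)$, with image a line. Classes on $\wt W$ and $\wt W'$ that agree on $\wt M_K$ come from a class on $\wt E$, by Mayer--Vietoris. It follows that $H^1(\wt W)$ and $H^1(\wt W')$ both inject into $H^1(\wt M_K)$, and that their images meet in that line.

If $W$ is a $(1)$-solution, Proposition~\ref{prop:count} gives (i). If $W'$ is also a $(1)$-solution, then both images are null and each contains one of $V_\pm$. They cannot contain the same one, since they meet in a line. This gives (ii).
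\end{proof}

\begin{remark}
In \cite{COT03,Kim06}, a $(1)$-solution is described by a lagrangian with duals in the second homology of the infinite cyclic cover, rather than by embedded surfaces. The translates of these classes give $14k$ classes in $H_2(\wt W)$ with intersection matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. So the proof also works with that definition.
\end{remark}

\section{The relationship between null subspaces and triple linking numbers}\label{sec:relationship}

Let $J$ be a derivative on a genus $g$ Seifert surface $\Sigma$. In the description \eqref{eq:V}, let $V_J\subset V$ be the submodule of classes $x$ for which every $c_k$ lies in the span of $[J_1],\dots,[J_g]$. For such a class, write $x_k\in\F^g$ for the coordinate vector of $c_k$.

\begin{proposition}\label{prop:sum}
For $x,y,z\in V_J$ we have
\[\tau_{\wt M_K}(x,y,z)=\sum_{k\in\Z/7}\tau_{M_J}(x_k,y_k,z_k).\]
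\end{proposition}

\begin{proof}
Attach zero-framed $2$-handles to $M_K\times[0,1]$ along $J\times\{1\}$. The result is a cobordism $C$ from $M_K$ to $N=M_{K\cup J}$. Each $J_i$ is null-homologous in $M_K$, so $H_1(C;\Z)\cong\Z$, and $\wt C$ is obtained from $\wt M_K\times[0,1]$ by attaching $2$-handles along the lifts of the $J_i$. Such a lift is homotopic to $J_i^+$ in some $Y_k$, and $\lk(J_i^+,J_j)=0$ for all $j$. So $x$, $y$ and $z$ vanish on the attaching circles and extend over $\wt C$. Their triple product may therefore be computed on the other boundary component $\wt N$, the induced cover of $N$.

The zero framing of $J$ agrees with the framing given by $\Sigma$. Hence in $M_J$ we may compress $\Sigma$ along $J$, using meridian discs of the surgery solid tori. This produces a disc that is bounded by $K$, misses $Y$, and induces the zero framing on $K$. Consequently
\[N=M_J\mathbin{\#}(S^1\times S^2),\]
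with $Y$ contained in the first summand. By Alexander duality, $H_1(Y;\Z)\to H_1(M_J;\Z)$ is onto. The cover is trivial over $Y$, so it is trivial over the whole first summand. Thus $\wt N$ is the connected sum of $S^1\times S^2$ with seven copies of $M_J$, the $k$th of which contains $Y_k\times\{1\}$.

A class on the $k$th copy is determined by its restriction to $Y_k\times\{1\}$. As $Y_k\times[0,1]\subset\wt C$, the extensions of $x,y,z$ restrict on that copy to $x_k,y_k,z_k$. The formula follows from additivity of $\tau$.
\end{proof}

\begin{theorem}\label{thm:derivative}
The subspace $V_J$ is $V_+$ or $V_-$. It is null if all triple linking numbers of $J$ are even. It is not null if $g=3$ and $\bmu_J(123)$ is odd.
\end{theorem}

\begin{proof}
By \eqref{eq:seifert} and \eqref{eq:V}, $V_J$ is the space of solutions of
\begin{equation}\label{eq:recurrence}
Xx_{k+1}=(X-I)x_k,\qquad k\in\Z/7.
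\end{equation}
This is the kernel of $tX-(X-I)$ on $R^g$. By \eqref{eq:factor} and admissibility, the determinant $d$ of that matrix satisfies $d\doteq f_+$ or $d\doteq f_-$ mod $2$. Lemma~\ref{lem:smith} gives the first assertion. The second is immediate from Proposition~\ref{prop:sum} and \eqref{eq:milnor}.

Suppose that $g=3$. Then $d$ is a polynomial of degree at most three, so it equals $f_+$ or $f_-$ mod $2$. Its leading and constant coefficients, $\det X$ and $-\det(X-I)$, are therefore odd. So any one term determines a solution of \eqref{eq:recurrence}, and $x\mapsto x_k$ is an isomorphism $V_J\to\F^3$ for each $k$. If $x,y,z$ is a basis of $V_J$, then $\det(x_k,y_k,z_k)$ is nonzero, hence equal to $1$. Proposition~\ref{prop:sum} and \eqref{eq:milnor} now give
\[\tau_{\wt M_K}(x,y,z)=7\,\bmu_J(123)=\bmu_J(123)\in\F.\qedhere\]
\end{proof}

\section{Algebraically doubly slice knots with non-vanishing obstruction}

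\begin{example}\label{ex}
Let $\delta$ and $J$ be three-component links with zero linking numbers, lying in disjoint balls. Thicken all six components to untwisted annuli. For each $i$, drag the annulus of $\delta_i$ over to the annulus of $J_i$ and plumb the two together. Join the three resulting punctured tori by two bands. This gives a genus three Seifert surface containing $\delta$ and $J$. After orienting the $\delta_i$ suitably, its Seifert matrix has the form \eqref{eq:seifert} with $A=0$.

Passing the annulus of $\delta_i$ through that of $J_j$ changes $X_{ij}$ by $\pm1$, with either sign available. It changes neither the framed link type of $\delta$ nor that of $J$. Use such moves to arrange that
\[X=\begin{pmatrix}0&0&1\\1&0&1\\0&1&0\end{pmatrix},\]
and let $K(\delta,J)$ be the boundary of any surface obtained in this way. We compute
\[d(t)=\det\bigl(I+(t-1)X\bigr)=1-(t-1)^2+(t-1)^3\equiv t^3+t+1\pmod 2.\]
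So $K(\delta,J)$ is admissible, by \eqref{eq:factor}. The links $\delta$ and $J$ are derivatives spanning complementary metabolisers. Hence $K(\delta,J)$ is algebraically doubly slice, and $V_\delta\cap V_J=0$. By Theorem~\ref{thm:derivative},
\[\{V_\delta,V_J\}=\{V_+,V_-\}.\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (a), let $K_1=K(\delta,J)$, with $\delta$ the unlink and $J$ the Borromean rings. The Seifert surface is obtained from the three annuli around $\delta$ by attaching five bands. So $K_1$ is obtained from a six-component unlink by five band moves, and is ribbon. Since $\bmu_J(123)=\pm1$, Theorem~\ref{thm:derivative} shows that $V_J$ is not null. By Theorem~\ref{thm:obstruction}(ii), $K_1$ is not doubly $(1)$-solvable.

For (b), let $K_2=K(\delta,J)$, with $\delta$ and $J$ both the Borromean rings. Now neither $V_\delta$ nor $V_J$ is null. By Theorem~\ref{thm:obstruction}(i), $K_2$ is not $(0.5,1)$-solvable.
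\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take the knot $K_2$, for which neither $V_+$ nor $V_-$ is null. By Theorem~\ref{thm:obstruction}(i), it is not homotopy ribbon $(1)$-solvable. By Theorem~\ref{thm:derivative}, every derivative $L$, on every Seifert surface, has an odd triple linking number. If $L$ had a $(0)$-solution, all of $H^1(M_L;\Z)$ would extend over it. Then $\tau_{M_L}$ would vanish, contradicting \eqref{eq:milnor}.
\end{proof}

\section{Determining the triple linking numbers on a fixed surface}\label{sec:possible}

In this section coefficients are integral, $\Sigma$ has genus three, and $K$ need not be admissible. A \emph{cut system} is an ordered triple of disjoint oriented simple closed curves on $\Sigma$ with connected complement. Every derivative is one. A \emph{Torelli map} is a diffeomorphism of $\Sigma$ that is the identity near $\partial\Sigma$ and on $H_1(\Sigma)$. We begin with two standard lemmas.

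\begin{lemma}\label{lem:cut}
Let $J$ and $L$ be cut systems spanning the same subgroup $H\subset H_1(\Sigma)$, with $\mathfrak o(J)=\mathfrak o(L)$. Then handle slides on $\Sigma$ take $L$ to $\varphi(J)$ for some Torelli map $\varphi$.
\end{lemma}

\begin{proof}
Since $\Sigma\sm L$ is connected, slides realise all the operations $[L_i]\mapsto[L_i]\pm[L_j]$ with $i\neq j$. These generate $SL(H)$, so we may assume that $[L_i]=[J_i]$ for all $i$. By the classification of surfaces, some diffeomorphism $h$, the identity near $\partial\Sigma$, takes $J$ to $L$. As $h_*$ is symplectic and fixes $H$ pointwise, it has the form $\delta_i\mapsto\delta_i+\sum_js_{ij}[J_j]$, where the $\delta_i$ are dual to the $[J_i]$ and $(s_{ij})$ is symmetric. Every such map is induced by a product $\rho$ of Dehn twists about curves disjoint from $J$ in the classes $[J_i]$ and $[J_i]+[J_j]$. Take $\varphi=h\rho^{-1}$.
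\end{proof}

Suppose that $P=\Sigma\times[0,1]$ is embedded in a closed connected oriented $3$-manifold $N$, with exterior $N_0$. To \emph{reglue $P$ by $\varphi$} is to attach a copy $P'$ of $P$ to $N_0$, using $\varphi$ on $\Sigma\times\{1\}$ and the identity on the rest of $\partial P$. The effect on cup products goes back to Sullivan~\cite{Sul75} and Johnson~\cite{Joh83}; see also \cite[Proposition~4.15]{Kay26}. The proof we give is modelled on \cite[Lemma~3.2]{Mas03}.

\begin{lemma}\label{lem:reglue}
For each Torelli map $\varphi$ there is an alternating trilinear form $\omega_\varphi$ on $H^1(\Sigma)$ with the following property. If $N'$ is obtained from $N$ by regluing $P$ by $\varphi$, then restriction identifies $H^1(N)$ and $H^1(N')$ with the same subgroup of $H^1(N_0)$, and
\[\tau_{N'}(x,y,z)-\tau_N(x,y,z)=\pm\,\omega_\varphi(x|_P,y|_P,z|_P).\]
The sign is $+$ if the embedding $P\to N$ preserves orientation, and $-$ otherwise.
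\end{lemma}

\begin{proof}
Glue $N_0$, $P$ and $P'$ along their common boundary to form a space $\Theta$. It contains $N$, $N'$, and the closed manifold $B=P'\cup-P$, which depends only on $\varphi$. The surface $\partial P$ is connected, $H^1(P)\to H^1(\partial P)$ is injective, and the attaching map of $P'$ acts trivially on $H^1(\partial P)$. By Mayer--Vietoris, $H^1(\Theta)$, $H^1(N)$ and $H^1(N')$ all restrict isomorphically to the group of classes on $N_0$ whose restrictions to $\partial P$ extend over $P$. Likewise $H^1(B)\cong H^1(P)=H^1(\Sigma)$. Put $\omega_\varphi=\tau_B$, and evaluate $x\cup y\cup z$ on the relation $[N']-[N]=\pm[B]$ in $H_3(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\delta_1,\delta_2,\delta_3,b_1,b_2,b_3$ be the given basis. Let $\delta_1^*,\delta_2^*,\delta_3^*$ be the first three elements of the dual basis, and put $w(\varphi)=\omega_\varphi(\delta_1^*,\delta_2^*,\delta_3^*)$. We claim that, for every derivative $J$ with $[J_i]=b_i$ and every Torelli map $\varphi$,
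\begin{equation}\label{eq:change}
\bmu_{\varphi(J)}(123)-\bmu_J(123)=-n\,w(\varphi).
\end{equation}

Take an orientation-preserving bicollar $\Sigma\times[-1,1]\subset\operatorname{int}U$, and perform the surgeries close to $\Sigma\times\{0\}$. The map $\varphi\times\mathrm{id}$ preserves surface framings, so it identifies the bicollar surgered along $J$ with the bicollar surgered along $\varphi(J)$. Hence $M_{\varphi(J)}$ is obtained from $M_J$ by regluing both $P_+=\Sigma\times[\frac12,1]$ and $P_-=\Sigma\times[-1,-\frac12]$ by $\varphi$. Each is parametrised so that its outer face plays the role of $\Sigma\times\{1\}$. The parametrisation of $P_+$ preserves orientation, and that of $P_-$ reverses it.

Since $[\varphi(J_j)]=[J_j]$, the classes $e_j$ of the two surgery manifolds agree on $Y$, so they correspond under Lemma~\ref{lem:reglue}. By \eqref{eq:seifert},
\[e_j|_{P_+}=\sum_i(X-I)_{ij}\,\delta_i^*,\qquad e_j|_{P_-}=\sum_iX_{ij}\,\delta_i^*.\]
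Two applications of Lemma~\ref{lem:reglue} show that $\tau(e_1,e_2,e_3)$ changes by $\bigl(\det(X-I)-\det X\bigr)w(\varphi)$. This proves \eqref{eq:change}.

Next, a slide on $\Sigma$ does not change the triple linking number of a derivative $L$, as was also observed in \cite[Lemma~4.2]{Par16}. Indeed, it is a handle slide of the zero-framed link inside $U$, so it preserves $M_L$ relative to $Y$. It changes the basis $e_1,e_2,e_3$ by an elementary matrix, and $\tau_{M_L}$ is alternating.

Fix a derivative $J$ with $[J_i]=b_i$. Let $L$ be any derivative spanning $H$ with $\mathfrak o(L)=\mathfrak o(J)$. By Lemma~\ref{lem:cut} and \eqref{eq:change}, $\bmu_L(123)-\bmu_J(123)\in n\Z$. Reversing one component negates both $\mathfrak o$ and $\bmu(123)$, which deals with the other generator of $\bigwedge^3H$. Therefore $S_{K,H}\subseteq n\Z$.

For the reverse inclusion it is enough to find $\varphi$ with $w(\varphi)=\pm1$, for then \eqref{eq:change} shows that the derivatives $\varphi^k(J)$, $k\in\Z$, realise every multiple of $n$. Take a genus three Heegaard diagram of the $3$-torus. Remove a disc that misses the curves, and identify what remains with $\Sigma$ so that the first system of curves is $J$. As $H_1(T^3)$ has rank three, the second system also spans $H$. After orienting it suitably and applying Lemma~\ref{lem:cut}, we may take the second system to be $\varphi(J)$ for a Torelli map $\varphi$.

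Thus $T^3$ is obtained from $N=\#^3(S^1\times S^2)$, which has Heegaard diagram $(J,J)$, by regluing a collar of $\Sigma$ by $\varphi$. The classes $\delta_i^*$ are the restrictions of a basis of $H^1(N)$. Now $\tau_N=0$, while $\tau_{T^3}$ takes the value $\pm1$ on any basis. Lemma~\ref{lem:reglue} gives $w(\varphi)=\pm1$.
\end{proof}

\end{document}
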